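\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Du Val del Pezzo surfaces of Picard rank one]{Classification of Du Val del Pezzo surfaces of Picard rank one via torsion points on cubic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}

\begin{document}

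\begin{abstract}
We give a short proof, valid in every characteristic, of the classification of Du Val del Pezzo surfaces of Picard rank one due to Ye, Lacini, and Kawakami--Nagaoka. It replaces the classification of extremal rational elliptic and quasi-elliptic surfaces by the normal forms of cubic curves with torsion points. We also prove directly that a general anti-canonical member of a Frobenius split Du Val del Pezzo surface is smooth, and is ordinary in characteristic two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Du Val del Pezzo surface} is a normal projective surface $X$ such that $-K_X$ is ample and every singular point is a rational double point. The sum of the Dynkin diagrams of these points is the \emph{Dynkin type} of $X$.

Over $\mathbb{C}$, the Dynkin types occurring in Picard rank one were found by Furushima \cite{Fur}, and the isomorphism classes by Ye \cite{Ye}; see also \cite[Theorem 8.3]{AN}. Ye starts from the list of extremal rational elliptic surfaces \cite{MP}, contracts curves one at a time, and decides at each step which of the resulting surfaces coincide. Lacini \cite[Appendix B]{Lac} carried this over to characteristic at least five. Kawakami and Nagaoka \cite{KN2} completed the classification in characteristic two and three, using the lists of Lang \cite{Lang1,Lang2} and Ito \cite{Ito1,Ito2} and their own study \cite{KN1} of pathological surfaces. In these characteristics a rational double point is specified by its diagram together with its \emph{Artin coindex} \cite{Art}. Stadlmayr \cite{Sta} determined the possible singularities in any Picard rank, again through genus one fibrations. Palka and Pe{\l}ka have since given a characteristic-independent treatment through $\PP^1$-fibrations, as part of a much wider classification; see \cite[Proposition 6.1]{PP1} and \cite{PP2}.

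The purpose of this paper is to reprove the two main theorems of \cite{KN2} without classifying fibrations of any kind. The first is the following.

\begin{thm}[{\cite[Theorem 1.1]{KN2}}]\label{main}
Let $k$ be an algebraically closed field of characteristic $p\geq 0$.
\begin{enumerate}
\item Table \ref{tab:main} gives the number of isomorphism classes of singular Du Val del Pezzo surfaces of Picard rank one over $k$ of each Dynkin type. No other type occurs.
\item If $p\in\{2,3\}$, then two such surfaces with the same Dynkin type and Artin coindices are isomorphic. The only exceptions are the types $D_8$, $2D_4$, $4A_1+D_4$, $8A_1$ for $p=2$, and the type $2D_4$ for $p=3$.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\caption{Numbers of isomorphism classes}\label{tab:main}
\begin{tabular}{|l|c|c|c|}\hline
Dynkin type & $p=2$ & $p=3$ & $p\neq2,3$\\ \hline\hline
$E_8$ & 3&3&2\\ \hline
$E_7$ & 3&2&1\\ \hline
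$E_6$ & 2&2&1\\ \hline
$D_5$, $A_1+D_6$ & 2&1&1\\ \hline
$A_1+E_7$, $A_2+E_6$ & 2&2&2\\ \hline
$D_8$ & $\infty$&1&1\\ \hline
$2D_4$ & $\infty$&$\infty$&$\infty$\\ \hline
$4A_1+D_4$, $8A_1$ & $\infty$&0&0\\ \hline
$7A_1$ & 1&0&0\\ \hline
$2A_1+2A_3$ & 0&1&1\\ \hline
$A_1$, $A_1+A_2$, $A_4$, $2A_1+A_3$, $A_1+A_5$, $3A_2$, $A_7$, &&&\\
$A_2+A_5$, $A_1+2A_3$, $3A_1+D_4$, $A_8$, $A_1+A_7$, &1&1&1\\
$2A_4$, $A_1+A_2+A_5$, $A_3+D_5$, $4A_2$, $2A_1+D_6$ &&&\\ \hline
\end{tabular}
\end{table}

The idea is to look at one anti-canonical curve $C$ at a time. The torsion subgroup $G$ of $\Cl(X)$ depends only on the Dynkin type, and $X$ can be rebuilt from its type, the curve $C$, and the restriction map $G\to\Pic^0(C)$. Thus the surfaces of a given type partition the cubic curves with a ``level $G$ structure'', and we have to count the parts. A singular point of type $A_n$ with $n\geq3$ forces the $j$-invariant to vary in $|-K_X|$. Each part is then cofinite in one irreducible curve, so there is only one part. This settles twelve types at once. For twelve more types, the Weierstrass normal form of a cubic with torsion points, with one coefficient regarded as a variable, is already the equation of the surface. Six types remain, and each has a short direct treatment.

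\begin{rem}
From the literature we use the basic properties of anti-canonical models, the list of root subsystems of maximal rank, and standard facts on rational double points and Weierstrass equations.

Several ideas in the proof are classical. The reconstruction of a rational surface from an anti-canonical curve is the Torelli theorem of Looijenga \cite{Loo} and M\'erindol \cite{Mer}; see also \cite[Theorem 1.13]{FG}, and \cite{Har} for the method in any characteristic. We prove the version we need. In characteristic zero, extremal rational elliptic surfaces were related to modular curves by Beauville \cite{Bea} and to plane configurations by Naruki \cite{Nar}. The equations in Table \ref{tab:eq} are not new: compare \cite{Lang2,Ito2,CP,KN2,Sta}. Our contribution is the counting argument which shows that the list is complete.
\end{rem}

The second theorem concerns \emph{$F$-split} surfaces, that is, those for which the Frobenius map $\sO_X\to F_*\sO_X$ splits. Our proof uses no classification.

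\begin{thm}[{\cite[Theorem 1.3]{KN2}}]\label{Fsplit}
On an $F$-split Du Val del Pezzo surface over an algebraically closed field of characteristic $p>0$, a general anti-canonical member is smooth. For $p=2$, it is an ordinary elliptic curve.
\end{thm}

Section \ref{sec:pre} contains the background on surfaces, lattices and cubics. Theorem \ref{main} is proved in Section \ref{sec:class}, and Theorem \ref{Fsplit} in Section \ref{sec:F}.

\begin{notation}
The ground field $k$ is algebraically closed of characteristic $p\geq0$. For a Du Val del Pezzo surface $X$ we write:
\begin{itemize}
\item $d=K_X^2$ for the degree, and $Y$ for the minimal resolution;
\item $R_Y\subset K_Y^\perp\subset\Pic(Y)$ for the lattice spanned by the $(-2)$-curves.
\end{itemize}
Thus $\Cl(X)=\Pic(Y)/R_Y$, and the Picard rank $\rho(X)$ is one if and only if $K_Y^\perp/R_Y$ is finite. A \emph{root} of a negative definite lattice is a vector of square $-2$.
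\end{notation}

\section{Preliminaries}\label{sec:pre}

\subsection{Du Val del Pezzo surfaces}
We call a member of $|-K_X|$ \emph{good} if it is integral and lies in the smooth locus of $X$. Good members are the same as integral members of $|-K_Y|$. Conversely, a smooth rational surface with an integral anti-canonical curve of positive square has nef and big anti-canonical class, so it is the minimal resolution of a Du Val del Pezzo surface.

\begin{lem}[{\cite{Dem}, \cite[Propositions 2.12, 2.14 and Theorem 2.15]{BT}}]\label{basic}
Let $X$ be a Du Val del Pezzo surface.
\begin{enumerate}
\item $Y$ is $\PP^1\times\PP^1$, the second Hirzebruch surface, or an iterated blow-up of $\PP^2$.
\item A general member of $|-K_X|$ is good.
\item $|-K_X|$ is base point free if $d\geq2$ and very ample if $d\geq3$.
\item The anti-canonical ring presents $X$ as a quartic in $\PP(1,1,1,2)$ if $d=2$. If $d=1$, it presents $X$ as a sextic
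\[y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6\]
in $\PP(1,1,2,3)_{[s:t:x:y]}$, where $a_i\in k[s,t]$ is a form of degree $i$.
\end{enumerate}
\end{lem}

\begin{lem}\label{notnodal}
A general member of $|-K_X|$ is smooth or cuspidal.
\end{lem}
\begin{proof}
Suppose that it is nodal. Take a general pencil, defined by a rational function $f$. Its general member is smooth at the base points, by Lemma \ref{basic} (3) and (4). The nodes therefore give infinitely many points of the scheme $\{df=0\}$. At a node we have $f=\text{constant}+uv+(\text{higher terms})$ in suitable local coordinates, so each of these points is isolated. This is impossible.
\end{proof}

\subsection{Root lattices}
For $1\leq d\leq7$, let $I_d$ be the lattice with orthogonal basis $h,e_1,\dots,e_{9-d}$, where $h^2=1$ and $e_i^2=-1$. Put $\kappa=-3h+\sum e_i$ and $\Lambda_d=\kappa^\perp$. This lattice is even and negative definite, of discriminant $d$. The roots of $\Lambda_7$ span a sublattice of rank one only, while $\Lambda_6,\dots,\Lambda_1$ are the root lattices $A_1+A_2$, $A_4$, $D_5$, $E_6$, $E_7$, $E_8$.

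\begin{thm}[{Borel--de Siebenthal, Dynkin; see \cite[\S5]{Dyn}, \cite{Osh}}]\label{dynkin}
The sublattices $R\subset\Lambda_d$ of finite index that are generated by roots have the types in Table \ref{tab:R}, with $d=9-\rank R$. Each type forms a single orbit under the Weyl group of $\Lambda_d$.
\end{thm}

\begin{table}[ht]
\caption{The lattices $R$ and the groups $G=\Lambda_d/R$}\label{tab:R}
\begin{tabular}{|c|l|}\hline
$G$ & $R$\\ \hline\hline
$0$ & $A_1+A_2$, $A_4$, $D_5$, $E_6$, $E_7$, $E_8$\\ \hline
$\ZZ/2$ & $2A_1+A_3$, $A_1+A_5$, $A_7$, $A_1+D_6$, $A_1+E_7$, $D_8$\\ \hline
$\ZZ/3$ & $3A_2$, $A_2+A_5$, $A_8$, $A_2+E_6$\\ \hline
$\ZZ/4$ & $A_1+2A_3$, $A_1+A_7$, $A_3+D_5$\\ \hline
$\ZZ/5$ & $2A_4$\\ \hline
$\ZZ/6$ & $A_1+A_2+A_5$\\ \hline
$\ZZ/2\times\ZZ/4$ & $2A_1+2A_3$\\ \hline
$(\ZZ/2)^2$ & $3A_1+D_4$, $2A_1+D_6$, $2D_4$\\ \hline
$(\ZZ/3)^2$ & $4A_2$\\ \hline
$(\ZZ/2)^3$ & $7A_1$, $4A_1+D_4$\\ \hline
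$(\ZZ/2)^4$ & $8A_1$\\ \hline
\end{tabular}
\end{table}

The groups in the table are found from $G\subset R^*/R$ and $d\,|G|^2=|R^*/R|$. This determines $G$ except in the rows $\ZZ/4$ and $\ZZ/2\times\ZZ/4$. The discriminant classes of order two of $A_1,A_3,D_5,A_7$ have norms $\frac12,1,1,0$ modulo $2$. Since $\Lambda_d$ is even, $G$ has at most one element of order two in the first of these rows and at most three in the second, which determines it.

\begin{lem}\label{coset}
Every nonzero element of $G$ is represented by a root, with at most one exception when $R=8A_1$.
\end{lem}
\begin{proof}
Each discriminant class of $A_n$, $D_n$, $E_n$ has a representative $v$ with $-v^2$ at most $\frac{n+1}4$, $\frac n4$, $\frac32$, respectively. This bound is at most $\frac n2$, with equality only for $A_1$. Summing over the components of $R$, we can represent each element of $G$ by a vector with $-v^2<4$, unless $R=8A_1$ and all eight components of the element are nonzero. As $\Lambda_d$ is even, such a vector is zero or a root.
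\end{proof}

\subsection{Cubic curves}
By a \emph{cubic} we mean an integral projective Gorenstein curve $C$ of arithmetic genus one. A smooth point $O$ gives a Weierstrass equation for $C$ and identifies its smooth locus with $\Pic^0(C)$. This group is an elliptic curve, $k^*$ or $k$, according as $C$ is smooth, nodal or cuspidal. Translations extend to automorphisms of $C$ and act trivially on $\Pic^0(C)$. We use the invariants $c_4$, $\Delta$ and $j=c_4^3/\Delta$ of \cite[Chapter III and Appendix A]{Sil}. The following normal forms are classical; (4) is due to Tate.

\begin{lem}\label{normal}
Let $C$ be a cubic and $P,Q\in\Pic^0(C)$. In each case below, $C$ has an equation of the stated form, with $P=(0,0)$ in cases \textup{(2)--(5)}.
\begin{enumerate}
\item Always: $y^2+m=x^3+b$, where $m=0$, or $m=xy$, or $p=2$ and $m=y$, or $p=3$ and $m=x$.
\item $P$ has order $2$: $y^2+axy=x^3+bx$, with $b\neq0$.
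\item $P$ has order $3$: $y^2+axy+by=x^3$, with $b\neq0$.
\item $P$ has order $4$, $5$ or $6$: $y^2+(1-c)xy-by=x^3-bx^2$, with $c=0$, $b=c$ or $b=c+c^2$, respectively.
\item $P\neq Q$ have order $2$: $y^2=x(x-1)(x-b)$, with $b\neq0,1$ and $Q=(1,0)$.
\item $p\neq2$, and $2P\neq Q$ have order $2$: $y^2=x(x-1)(x-c^2)$, with $P=(c,\sqrt{-1}\,c(c-1))$ and $Q=(1,0)$.
\end{enumerate}
In \textup{(2)} and \textup{(3)}, we can rescale to get $a\in\{0,1\}$, or alternatively to get $b=1$.
\end{lem}
\begin{proof}
(1): The curve $y^2+xy=x^3+b$ has $c_4=1$ and $\Delta=-b(1+432b)$, so it yields the nodal cubic and every $j\neq0$. The other equations yield the cuspidal cubic and $j=0$.

(2)--(4): Move $P$ to $(0,0)$. If $2P=0$, then $a_3=a_6=0$, and a substitution $y\mapsto y+cx$ removes $a_2$. Otherwise such a substitution makes the tangent at $P$ horizontal, so that $a_4=a_6=0\neq a_3$. Then $3P=0$ if and only if $a_2=0$. If $a_2\neq0$, we rescale to get $a_2=a_3=-b$ and write $a_1=1-c$. Now (4) follows from
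\[2P=(b,bc),\quad -2P=(b,0),\quad 3P=(c,b-c),\quad -3P=(c,c^2).\]

(5): Move the line through $P,Q,P+Q$ to $y=0$. The tangents at these points are vertical, so $a_1x+a_3$ has three zeros and vanishes identically. It remains to normalize $x$.

(6): Apply (5) to $2P$ and $Q$. The tangent $y=\mu x$ at $P$ passes through $(0,0)$, so $c=x(P)$ is a double root of $(x-1)(x-b)-\mu^2x$. Hence $b=c^2$. The sign of $y(P)$ can be changed by $y\mapsto-y$.
\end{proof}

\section{Classification of Du Val del Pezzo surfaces of Picard rank one}\label{sec:class}

This section is devoted to Theorem \ref{main}. We first translate the problem into one about cubics, and then solve it for three groups of Dynkin types.

\subsection{Reduction to cubic curves}

\begin{lem}\label{roots}
Let $C$ be a good member on any Du Val del Pezzo surface. A root $\alpha\in K_Y^\perp$ lies in $R_Y$ if and only if $\alpha|_C$ is trivial.
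\end{lem}
\begin{proof}
The $(-2)$-curves are exactly the curves on $Y$ disjoint from $C$. So it suffices to show that $\alpha$ or $-\alpha$ is effective when $\alpha|_C$ is trivial. Suppose that $-\alpha$ is not effective. Then $h^2(\alpha+K_Y)=0$ by duality, and $h^0(\alpha+K_Y)=0$ because $C$ is nef and $(\alpha+K_Y)\cdot C<0$. Riemann--Roch gives $h^1(\alpha+K_Y)=0$. Hence a nonzero section of $\alpha|_C$ lifts to $Y$.
\end{proof}

For each type in Table \ref{tab:R}, fix a sublattice $R\subset\Lambda_d$ and put $G=\Lambda_d/R$.

\begin{defn}
A \emph{marked surface of type $R$} is a Du Val del Pezzo surface together with an isometry $I_d\cong\Pic(Y)$ sending $\kappa$ to $K_Y$ and $R$ onto $R_Y$. A \emph{period} is an isomorphism class of pairs $(C,\chi)$, where $C$ is a cubic and $\chi\colon G\to\Pic^0(C)$ is an injective homomorphism. A marked surface \emph{carries} a period if the period is given by restricting line bundles to some good member.
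\end{defn}

By Lemma \ref{basic} (1) and Theorem \ref{dynkin}, every $X$ with $\rho(X)=1$ and $d\leq7$ has a marking. By Lemmas \ref{coset} and \ref{roots}, restriction to a good member is injective on $G$ if $R\neq8A_1$, and has kernel of order at most two if $R=8A_1$.

\begin{prop}\label{torelli}
Every period is carried by a marked surface of type $R$, and the underlying surface is unique up to isomorphism.
\end{prop}
\begin{proof}
Let $(C,\chi)$ be a period. Since $I_d=\Lambda_d\oplus\ZZ e_1$, we can extend $\Lambda_d\to G\to\Pic^0(C)$ to $r\colon I_d\to\Pic(C)$ by setting $r(e_1)=\sO_C(O)$. Then $r(h)$ has degree three, and $r(e_i)=\sO_C(P_i)$ for smooth points $P_i$. Embed $C$ in $\PP^2$ by $r(h)$, and blow up $P_1,\dots,P_{9-d}$ successively on the strict transforms of $C$. On the resulting surface $Y$, the curve $C$ is anti-canonical and the restriction map is $r$. Lemma \ref{roots} gives $R_Y=R$. This proves existence.

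Suppose that two marked surfaces, with resolutions $Y$ and $Y'$, carry $(C,\chi)$. The two restriction maps $I_d\to\Pic(C)$ agree on $\Lambda_d$. After composing $C\hookrightarrow Y'$ with a translation, they also agree on $e_1$. So uniqueness follows from the next claim, in which $\rho(X)$ is arbitrary.

\emph{Claim. Let $C$ be a good member on both $Y$ and $Y'$, where $Y$ is an iterated blow-up of $\PP^2$. If an isometry $\varphi\colon\Pic(Y)\cong\Pic(Y')$ preserves the canonical class and the restriction to $C$, then the identity of $C$ extends to an isomorphism $Y\cong Y'$.}

We use induction on $\rho(Y)$. If $\rho(Y)=1$, then $C$ is embedded in two planes by the same complete linear system, and we are done. Otherwise let $E$ be the last exceptional curve of $Y\to\PP^2$. By Lemma \ref{roots}, $\varphi(R_Y)=R_{Y'}$. The $(-2)$-curves form bases of these root systems, and reflections in $(-2)$-curves do not affect restriction to $C$. Composing $\varphi$ with such reflections, we may assume that it matches the $(-2)$-curves.

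The class $e=\varphi(E)$ is now nonnegative on all $(-2)$-curves. It is effective by Riemann--Roch, and $e\cdot C=1$. Hence $e=E'+N$, where $E'$ is an integral curve with $E'\cdot C=1$ and $N$ is a sum of $(-2)$-curves. By adjunction,
\[-1\leq E'^2=(e-N)^2\leq-1+N^2.\]
So $N=0$, and $E'$ is a $(-1)$-curve meeting $C$ in the same point as $E$ does. Contract $E$ and $E'$. By induction the contracted surfaces are isomorphic compatibly with $C$. The isomorphism matches the two centers of blow-up, so it lifts.
\end{proof}

\begin{cor}\label{exist}
In Picard rank one, the types $7A_1$, $4A_1+D_4$, $8A_1$ occur exactly when $p=2$, and $2A_1+2A_3$ occurs exactly when $p\neq2$. The other types in Table \ref{tab:R} occur for every $p$.
\end{cor}
\begin{proof}
An elliptic curve, chosen to be ordinary if $p>0$, contains every finite cyclic group. It contains $(\ZZ/\ell)^2$ for a prime $\ell\neq p$, and $\ZZ/2\times\ZZ/4$ if $p\neq2$. If $p>0$, the group $k$ contains $(\ZZ/p)^r$ for all $r$. This proves existence. Conversely, no $\Pic^0(C)$ contains $(\ZZ/2)^3$ if $p\neq2$, or $\ZZ/2\times\ZZ/4$ if $p=2$.
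\end{proof}

By a \emph{family of periods} over a variety $T$ we mean one in which the Weierstrass coefficients of $C$ and the points $\chi(g)$ depend regularly on $\tau\in T$.

\begin{lem}\label{constr}
Given a family of periods over $T$ and a marked surface $X$, the pairs $(C,\tau)\in|-K_X|\times T$ such that $C$ is good and gives the period $\tau$ form a constructible set.
\end{lem}
\begin{proof}
The classes $e_1+g$, for $g\in G$, have degree one on the good members, so they define sections of the family of good members. Taking $e_1$ as the origin, we can locally write this family in Weierstrass form. An isomorphism with the period $\tau$ can be taken to preserve the origins. It is then a change of Weierstrass coordinates whose four coefficients satisfy polynomial conditions, and Chevalley's theorem applies.
\end{proof}

\subsection{Types with a component $A_n$, $n\geq3$}

\begin{lem}\label{jvaries}
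If a Du Val del Pezzo surface has a singular point of type $A_n$ with $n\geq3$, then its smooth anti-canonical members have infinitely many $j$-invariants.
\end{lem}
\begin{proof}
Suppose first that $d=1$. In the equation of Lemma \ref{basic} (4), we may assume that the singular point is $t=x=y=0$ in the chart $s=1$. Up to a unit, the equation is $uv-w^{n+1}$ in suitable formal coordinates \cite{Art}. Hence it is a product of two non-units modulo $(t,x,y)^4$. In contrast, $y^2-x^3$ is not such a product modulo $(x,y)^4$: both factors would have linear part proportional to $y$, so the cubic part of the product would be divisible by $y$. Therefore the singular member $t=0$ is nodal, that is, it has $c_4\neq0=\Delta$. A general member then has $c_4\neq0$, so it is smooth by Lemma \ref{notnodal}. Thus $j=c_4^3/\Delta$ is a rational function on the pencil with a pole, and it is nonconstant.

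For $d\geq2$, let $Y_1\to Y$ be the blow-up of $d-1$ general points of a good member $C$, with exceptional curves $E_i$. There are finitely many roots $\alpha\in K_{Y_1}^\perp$, and those with $\alpha\cdot E_i=\pm1$ for some $i$ are nontrivial on $C$, because the points are general. Since $K_{Y_1}+E_i$ is itself a root, $|\alpha\cdot E_i|\geq2$ forces $\alpha=\pm(K_{Y_1}+E_i)$, which is orthogonal to $R_Y$. By Lemma \ref{roots}, every root of $R_{Y_1}$ therefore lies in $R_Y$ or is orthogonal to it. So $A_n$ is still a component of $R_{Y_1}$. The first case applies to $Y_1$, whose good members map isomorphically onto good members of $Y$.
\end{proof}

\begin{prop}\label{An}
If $R$ has a component $A_n$ with $n\geq3$, then any two surfaces of Picard rank one and type $R$ are isomorphic.
\end{prop}
\begin{proof}
By Table \ref{tab:R} and Corollary \ref{exist}, either $G$ is cyclic of order at most six, or $G\cong\ZZ/2\times\ZZ/4$ and $p\neq2$. Lemma \ref{normal} provides a family over an open subset $T\subset\A^1$ that contains every period with $C$ smooth and $j\neq0$: use (1) with $m=xy$, (2) or (3) with $b=1$, (4), or (6). The subset of $T$ carried by a marked surface is constructible by Lemma \ref{constr} and infinite by Lemma \ref{jvaries}, so it is cofinite. Any two marked surfaces thus carry a common period, and Proposition \ref{torelli} applies.
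\end{proof}

\subsection{Types given by Weierstrass equations}
We next turn the normal forms of Lemma \ref{normal} into the surfaces of Table \ref{tab:eq}. The ambient space is $\PP(1,1,2,3)$, $\PP(1,1,1,2)$ or $\PP^3$ with coordinates $[s:t:x:y]$ for $d=1,2,3$, and $\PP^4$ with coordinates $[s:t:x:y:u]$ for $d=4$. There is one surface for each listed value of the term $m$, and a single surface in the rows without $m$.

\begin{table}[ht]
\caption{Equations, and the values of $m$}\label{tab:eq}
\small\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|l|c|c|c|}\hline
Type & $d$ & Equation & $p=2$ & $p=3$ & $p\neq2,3$\\ \hline\hline
$D_5$ &4& $y^2+m=xu+st$, $x^2=su$ & $0,xy$ & $0$ & $0$\\ \hline
$E_6$ &3& $sy^2+m=x^3+s^2t$ & $0,sxy$ & $0,sxy$ & $0$\\ \hline
$E_7$ &2& $y^2+m=sx^3+s^3t$ & $0,s^2y,sxy$ & $0,sxy$ & $0$\\ \hline
$E_8$ &1& $y^2+m=x^3+s^5t$ & $0,s^3y,sxy$ & $0,s^4x,sxy$ & $0,sxy$\\ \hline\hline
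$A_1+D_6$ &2& $y^2+m=sx^3+s^2tx$ & $0,sxy$ & $0$ & $0$\\ \hline
$A_1+E_7$ &1& $y^2+m=x^3+s^3tx$ & $0,sxy$ & $0,sxy$ & $0,sxy$\\ \hline
$D_8$ &1& $y^2+m=x^3+stx^2+s^4x$ & $\lambda sxy$, $\lambda\in k$ & $0$ & $0$\\ \hline\hline
$3A_2$ &3& $sty=x^3$ & --&--&--\\ \hline
$A_2+E_6$ &1& $y^2+m+s^2ty=x^3$ & $0,sxy$ & $0,sxy$ & $0,sxy$\\ \hline\hline
$3A_1+D_4$ &2& $y^2=sx(x-s)(x-t)$ & --&--&--\\ \hline
$2A_1+D_6$ &1& $y^2=x(x-s^2)(x-st)$ & --&--&--\\ \hline
\end{tabular}
\end{table}

Let $X$ be one of these surfaces. On the chart $s=1$, after eliminating $u$, its equation has the form
\[A(x,y)=tB(x,y),\]
with $A$ and $B$ coprime. In the four blocks of the table, $B$ is respectively $1$; $x$ or $x^2$; $y$; $x(x-1)$. The set $\Sigma=\{A=B=0\}\subset\A^2$ is respectively $\emptyset$, $\{(0,0)\}$, $\{(0,0)\}$, $\{(0,0),(1,0)\}$. For $P\in\Sigma$, let $L_P\subset X$ be the closure of $\{(x,y)=P\}$. Let $L_O=\{s=0\}_{\mathrm{red}}$. All these curves are irreducible and of degree one. Let $q\in L_O$ be the point at which only $t$ is nonzero.

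The next lemma identifies the Dynkin types from the class group, so that no singularity has to be resolved.

\begin{lem}\label{models}
Each $X$ in Table \ref{tab:eq} is a Du Val del Pezzo surface of Picard rank one and of the stated type. Its group $G$ is generated by the classes $L_P-L_O$ with $P\in\Sigma$.

Moreover, let $\ell$ be a linear form in the variables of weight one other than $t$. If $A=\ell B$ is a Weierstrass cubic which is smooth at the points of $\Sigma$, then $\{t=\ell\}$ is a good member isomorphic to this cubic, and $L_P-L_O$ restricts to $P$.
\end{lem}
\begin{proof}
We first locate the singular points. On $s=1$ they are given by $A=B=0$ and $dA=t\,dB$. This gives one point on each $L_P$, except in the row $D_8$, where it gives none. Along $L_O$ we have the following.
\begin{itemize}
\item For $d=1$, the point $q$ is singular, and the Cartier divisor $\{s=0\}$ is $y^2=x^3$, which is smooth away from $q$.
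\item For $d=2,3$, only the derivative by $s$ can be nonzero. Up to sign, it is $y^2$ for $E_6$, $x^3$ for $E_7$ and $A_1+D_6$, $ty$ for $3A_2$, and $x^2(x-t)$ for $3A_1+D_4$.
\item For $d=4$, the Jacobian matrix has rank two exactly where $u\neq0$.
\end{itemize}
In every row, the number of singular points thus equals the number of components of the stated type.

It follows that $X$ is a normal Gorenstein surface with $\omega_X=\sO_X(-1)$. It is rational because $t=A/B$. For a resolution $\pi\colon Y\to X$, the Leray sequence therefore embeds $H^0(R^1\pi_*\sO_Y)$ into $H^2(X,\sO_X)=H^0(X,\omega_X)^*=0$ (cf.\ \cite{HW}). So the singularities are rational and Gorenstein, that is, Du Val.

The member $\{t=\ell\}$ misses $q$, so it does not contain $L_O$ and is integral. Normalizing it at infinity gives the projective Weierstrass cubic. Both curves have arithmetic genus one, so they coincide. The member is then smooth where it meets $L_O$ and the $L_P$, so it avoids the singular points of $X$. It meets $L_O$ in $O$ and $L_P$ in $P$, which proves the last assertion. Such $\ell$ exist: take $bs$, or $y+bs$ for $3A_2$, with $b$ general.

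The complement of $L_O\cup\bigcup L_P$ is isomorphic to $\{B\neq0\}\subset\A^2$, so these curves generate $\Cl(X)$. Hence the classes $L_P-L_O$ generate the subgroup $K_Y^\perp/R_Y$ of classes of degree zero. Each of them is torsion, because one of the functions $x$, $y$, $x-1$ has divisor supported on $L_P\cup L_O$. Thus $\rho(X)=1$. As $G$ has at most two generators, the type is not $8A_1$, and $G$ is isomorphic to the subgroup generated by $\Sigma$ on the cubic. In the four blocks this is $0$, $\ZZ/2$, $\ZZ/3$, $(\ZZ/2)^2$. For these groups, Table \ref{tab:R} shows that $d$ and the number of singular points determine the type.
\end{proof}

\begin{prop}\label{complete}
A surface of Picard rank one whose type appears in Table \ref{tab:eq} is isomorphic to a surface in that table. The only one of type $A_1+A_2$ is $\PP(1,2,3)$.
\end{prop}
\begin{proof}
Give each listed surface a marking. By Proposition \ref{torelli}, it suffices to show that the surfaces in each row together carry all periods. The choice of generator for $G=\ZZ/3$ is immaterial, since $(C,\chi)\cong(C,-\chi)$. So we only have to find the normal forms of Lemma \ref{normal} among the members $t=\ell$.

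\emph{$G=0$.} The anti-canonical members of the toric surface $\PP(1,2,3)$, which has type $A_1+A_2$, include all Weierstrass cubics. For $E_8$, the members $t=bs$ are the forms (1). For $E_7$, $E_6$, $D_5$, the surface with $m=0$ contains $y^2=x^3+\ell$ for all $\ell$ in the span of $\{1,x\}$, $\{1,x,y\}$, $\{1,x,y,x^2\}$, respectively. This gives every cubic if $p\neq2,3$, and for $D_5$ also if $p=3$. In the other cases, the forms (1) not obtained in this way are the members $t=bs$ on the remaining surfaces of the row.

\emph{$G=\ZZ/2$.} For $A_1+E_7$, and for $A_1+D_6$ with $p=2$, use (2) with $a\in\{0,1\}$. For $D_8$ with $p=2$, use (2) with $b=1$. If $p\neq2$, completing the square turns the latter into $y^2=x^3+cx^2+x$, which is a member for both $A_1+D_6$ and $D_8$.

\emph{$G=\ZZ/3$.} Form (3) is the member $t=y+ax+bs$ for $3A_2$. With $a\in\{0,1\}$, it is the member $t=bs$ for $A_2+E_6$.

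\emph{$G=(\ZZ/2)^2$.} Form (5) is the member $t=bs$ in both rows.
\end{proof}

\begin{prop}\label{distinct}
For fixed $p$, the surfaces in a row of Table \ref{tab:eq} are pairwise non-isomorphic. If $p\in\{2,3\}$ and the type is not $D_8$, they are distinguished by their singularities.
\end{prop}
\begin{proof}
Suppose that $p\neq2,3$. In the three rows with two surfaces, the smooth members for $m=0$ are all isomorphic, by rescaling. The surface with $m=sxy$ carries all other periods, so it has infinitely many $j$-invariants. For $D_8$ with $p=2$, the good members are cuspidal if $\lambda=0$, and are smooth with $j=\lambda^8$ otherwise.

Now consider the other rows with several surfaces, for $p\in\{2,3\}$. On the chart $s=1$ the term $m$ can be absorbed into $t$, so a singular point other than $q$ does not depend on $m$. Let $f$ be the equation at $q$ on the chart $t=1$. For $D_5$ we eliminate $s$ to get $f=u(y^2+m-xu)-x^2$. Let $\fm^{[p]}$ be the ideal generated by the $p$-th powers of the three variables. The condition
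\[f^{p-1}\notin\fm^{[p]}\]
of Fedder \cite{Fed} depends only on the complete local ring. It holds if $m$ is $sxy$ or $xy$, since $f^{p-1}$ then contains the monomial $(sxy)^{p-1}$ or $uxy$. It fails for all other $m$. Indeed, for $p=2$ every monomial of $f$ is divisible by the square of a variable. For $p=3$, $f$ is congruent modulo $\fm^{[3]}$ to $y^2$, $y^2+s^2y$ or $sy^2-s^2$, and the squares of these lie in $\fm^{[3]}$.

Three pairs are left. They are separated by the colength of the Tjurina ideal $(f,f_s,f_x,f_y)$, since in each case the second ideal strictly contains the first:
\[
\begin{array}{l|l|l}
 & m=0 & m=s^2y,\ s^3y,\ s^4x\\ \hline
E_7,\ p=2 & (y^2,sx^2,x^3+s^2) & (y^2,sx^2,x^3,s^2)\\
E_8,\ p=2 & (y^2,x^2,s^4) & (y^2,x^2,s^3,s^2y)\\
E_8,\ p=3 & (y,x^3,s^4) & (y,x^3,s^4,s^3x)
\end{array}
\]
This completes the proof.
\end{proof}

\subsection{The remaining types}

\begin{prop}\label{config}
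There is at most one surface of Picard rank one of each of the types $7A_1$ and $4A_2$.
\end{prop}
\begin{proof}
Let $V$ be $(\ZZ/2)^3$ or $(\ZZ/3)^2$, and let $\iota$ embed $V$ into the group of a Weierstrass cubic $C\subset\PP^2$. Let $Y$ be the blow-up of the seven or eight points $\iota(v)$ with $v\neq0$, and let $e_v$ be the exceptional classes. Three of the points are collinear exactly when their sum is zero. This gives seven or eight $(-2)$-curves. As $(-2)$-curves are linearly independent in $K_Y^\perp$, there are no others. So $\rho(X)=1$, and $R_Y$ is independent of $(C,\iota)$.

The restriction map on $G=K_Y^\perp/R_Y$ is $\iota\circ\chi_0$, where $\chi_0\colon G\to V$ is the surjection induced by $h\mapsto0$, $e_v\mapsto v$. The type cannot be $8A_1$, since either $d=2$ or $3$ divides $|G|$. Hence $\chi_0$ is bijective, and Table \ref{tab:R} shows that the type is $7A_1$ or $4A_2$. Taking $R=R_Y$, we obtain every period as $(C,\iota)$ varies. By Proposition \ref{torelli}, it remains to see that the set of blown-up points is unique up to projective equivalence.

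For $(\ZZ/2)^3$, the four points outside a subgroup of index two form a projective frame. The other three are the diagonal points of this quadrangle.

For $(\ZZ/3)^2$, identify $V$ with $\FF_9$. Take a generator $g$ of $\FF_9^*$ with $g^2+g=1$, and put $P_i=\iota(g^i)$ for $i\in\ZZ/8$. Since $1+g+g^3=0$, the collinear triples are $\{P_i,P_{i+1},P_{i+3}\}$; this is the M\"obius--Kantor configuration. We may take $P_0,P_2,P_4,P_6$ to be $[1:0:0]$, $[0:1:0]$, $[0:0:1]$, $[1:1:1]$. The collinearities then give, in turn,
\[P_1=[0:1:a],\quad P_3=[1:1:a],\quad P_5=[1:a:a],\quad P_7=[1:a:0],\]
and finally $a^2-a+1=0$. The map $[x:y:z]\mapsto[y-x:y:y-z]$ exchanges the configurations for the two roots $a$ and $1-a$.
\end{proof}

\begin{prop}\label{infinite}
There are infinitely many surfaces of Picard rank one of type $2D_4$. If $p=2$, the same holds for $4A_1+D_4$ and $8A_1$.
\end{prop}
\begin{proof}
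For $\lambda\neq0,1$, consider the sextic $y^2=x(x-st)(x-\lambda st)$ in $\PP(1,1,2,3)$. On each of the charts $s=1$ and $t=1$, the right-hand side is a binary cubic form with distinct roots. This is the standard equation of a $D_4$-point, so the type is $2D_4$. Each good member is isomorphic to $y^2=x(x-1)(x-\lambda)$. The three components of $\{y=0\}$ have degree one, so the nonzero points of $\chi(G)$ are $(0,0)$, $(1,0)$, $(\lambda,0)$. The surface therefore determines the set $\{0,1,\lambda\}$ up to an affine transformation. This leaves at most six values of $\lambda$.

Now let $p=2$ and $G=(\ZZ/2)^r$, with $r=3$ or $4$. Take $C$ cuspidal, so that automorphisms of $C$ act on $\Pic^0(C)=k$ by scalars. Send a basis of $G$ to $\FF_2$-independent elements $1,b_2,\dots,b_r$. This gives a family of pairwise distinct periods over a dense open subset $T\subset\A^{r-1}$. Since $|-K_X|$ is a pencil, Lemma \ref{constr} shows that a marked surface carries a constructible subset of $T$ of dimension at most one. A surface has finitely many markings and $\dim T\geq2$, so finitely many surfaces cannot carry all of $T$. We conclude by Proposition \ref{torelli}.
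\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be singular with $\rho(X)=1$. If $d\geq8$, then $Y$ is the second Hirzebruch surface by Lemma \ref{basic} (1), and $X$ is the quadric cone, of type $A_1$. Otherwise the type is one of the $29$ in Table \ref{tab:R}, and Corollary \ref{exist} says for which $p$ it occurs. Proposition \ref{An} counts the surfaces for twelve of these types, Propositions \ref{complete} and \ref{distinct} for twelve others, and Propositions \ref{config} and \ref{infinite} for the last five. This proves (1).

Let $p\in\{2,3\}$. Whenever the number of classes is finite and greater than one, Proposition \ref{distinct} shows that the classes have different singularities, and hence different Artin coindices. The types with infinitely many classes are those excepted in (2). They are true exceptions, because each diagram admits only finitely many coindices \cite{Art}. This proves (2).
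\end{proof}

\section{Proof of Theorem \ref{Fsplit}}\label{sec:F}

This section depends only on Lemmas \ref{basic} and \ref{notnodal}.

\begin{prop}\label{ordinary}
If $p=2$ and $X$ is an $F$-split Du Val del Pezzo surface, then a general $C\in|-K_X|$ is an ordinary elliptic curve.
\end{prop}
\begin{proof}
As in \cite{KN2}, we use the duality $H^0(X,-K_X)\cong\Hom(F_*\sO_X,\sO_X)$, written $\sigma\mapsto\varphi_\sigma$ \cite[\S1.3]{BK}. The sections with $\varphi_\sigma(1)=0$ form a linear subspace, which is proper because $X$ is $F$-split. So $C$ is the zero divisor of a section $\sigma$ with $\varphi_\sigma(1)=1$. Locally, write $\sigma=g\sigma_0$, where $g$ is an equation of $C$. Then
\[\varphi_\sigma(ga)=\varphi_{\sigma_0}(g^2a)=g\,\varphi_{\sigma_0}(a),\]
so $\varphi_\sigma$ induces a splitting of $C$ (cf.\ \cite[\S1.4]{BK}). Hence Frobenius is injective on $H^1(C,\sO_C)$, and $C$ is neither cuspidal nor supersingular. Lemma \ref{notnodal} finishes the proof.
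\end{proof}

\begin{proof}[Proof of Theorem \ref{Fsplit}]
By Proposition \ref{ordinary}, we may assume that $p$ is odd. If $d\geq3$, Bertini's theorem applies. If $d=2$, then $X$ is a double plane branched along a quartic, which is reduced because $X$ is normal. A general line meets the quartic in four distinct points, so its preimage is smooth.

Let $d=1$, and write $X$ as $y^2=x^3+a_2x^2+a_4x+a_6$. If a general member is singular, then it is cuspidal by Lemma \ref{notnodal}, so the right-hand side has a triple root for general $(s,t)$. For $p\geq5$, the equation is then $y^2=(x+a_2/3)^3$, which contradicts normality. For $p=3$, we get $a_2=a_4=0$. Then $f=y^2-x^3-a_6(s,t)$ is congruent to $y^2$ modulo $J=(s^3,t^3,x^3,y^3)$, so $f^2\in J$. By Fedder's criterion \cite[Proposition 1.7]{Fed}, the anti-canonical ring $k[s,t,x,y]/(f)$ is not $F$-split. But the section ring of an ample line bundle on an $F$-split projective variety is $F$-split \cite[\S1.1]{BK}, a contradiction.
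\end{proof}

\end{document}
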